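\documentclass[aps,pra,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\gm}{g_{\max}}
\newcommand{\Er}{E_{\mathrm{ref}}}

\begin{document}

\title{Certified Operator Selection for ADAPT-VQE under Unknown Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noise in the gradient measurements of ADAPT-VQE can make the algorithm stall. Error mitigation has restored its accuracy in simulations of H$_3$, but it recovered neither the noiseless ansatz nor the ability to terminate. In this work, we give a selection criterion that provably recovers both, for every system size and for unknown coherent, incoherent, or correlated noise. It requires only a lower bound $F>0$ on the probability that the twirled circuit runs without a fault. Measurements on two noisy copies confine each gradient to an interval, and the few operators that remain ambiguous are checked by the optimizer, which we take to be noiseless as in that study. Selecting within a constant factor of the largest gradient $g$ takes $O(B(1/F-F)^2/g^2)$ checks, where $B$ is bounded independently of the pool size. We prove a matching black-box lower bound, and show that any rule based on measured gradients alone may have to check a constant fraction of the pool. A second, single-copy criterion selects from the exponentially large pool of all excitations at polynomial cost. It converges to the ground state whenever the reference energy lies below the first excited level.
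\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Molecular ground states determine much of chemistry, and the cost of computing them exactly grows exponentially with system size. The variational quantum eigensolver (VQE) approaches this problem by preparing a parameterized state on a quantum computer and minimizing its energy classically~\cite{peruzzo}. ADAPT-VQE builds the circuit one operator at a time, choosing from a pool the operator with the largest energy gradient~\cite{grimsley,yordanov}. The compactness of its ansatz depends on these choices being good.

Haravu, Ram\^oa, and Sambasivam recently isolated the effect of noise on this step~\cite{haravu}. They simulated linear H$_3$ with noisy gradients and a noiseless optimizer, and found that strong noise leads to the repeated selection of one operator. Combinations of dynamical decoupling, zero noise extrapolation (ZNE), and Pauli twirling (PT) restored chemical accuracy. However, the mitigated runs did not reproduce the noiseless ansatz, and their gradients stayed above the stopping threshold. The authors left a noise-resilient criterion and the treatment of larger systems as open problems.

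Existing guarantees address other situations. Best-arm identification controls the sampling error of the selection step, but not a bias~\cite{huang}. Convergence has been proved for geometry-aware and randomized adaptive algorithms~\cite{sohail,magann,malvetti}, and robustness to noise has been proved for a fixed ansatz~\cite{legnini}. Probabilistic error cancellation removes a bias when the noise is known and invertible~\cite{temme}. Closest to our approach, Barron \emph{et al.} observed that a noisy circuit yields each outcome with at least $F$ times its ideal probability, and used this to bound noiseless expectation values~\cite{barron}. Their bounds treat one observable at a time. For a Pauli observable with zero noisy mean, their interval has half-width $\min\{1,1/F-1\}$, however many such observables there are.

In this work, we show that noise has a fixed budget that it must share among all pool operators. We construct measurable intervals that always contain the noiseless gradients, and whose squared radii have a sum bounded independently of the pool size (Theorem~\ref{th:int}). This gives a criterion that reproduces the noiseless run, including its termination, while checking only a few gradients exactly (Theorem~\ref{th:sel}). The number of checks is optimal up to a constant (Theorem~\ref{th:low}). We then treat the pool of all excitations, for which convergence to the ground state can be proved (Theorem~\ref{th:full}). To our knowledge, these are the first such guarantees under unknown noise of arbitrary strength. All results are analytical.

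Sec.~\ref{sec:bg} reviews ADAPT-VQE. Sec.~\ref{sec:methods} describes the setting, the noise models, and the two selection methods. Sec.~\ref{sec:results} states and proves the results, and Sec.~\ref{sec:conc} discusses their limits. Supporting proofs are given in the appendices.

\section{Background}\label{sec:bg}

We consider $\eta$ electrons in $n$ spin orbitals, mapped to $n$ qubits. The $\eta$-electron subspace $\mathcal H$ has dimension $D$ and projector $\Pi$. The Hamiltonian $H$ conserves particle number. On $\mathcal H$, its two lowest distinct eigenvalues are $E_0<E_1$, and its largest eigenvalue is $E_0+W$.

The pool consists of $N$ anti-Hermitian, number-conserving operators $A_i$ with $\|A_i\|\le1$. The main examples are the single and double excitations
\begin{equation}\label{eq:exc}
A=\sigma_I^\dagger\sigma_K-\sigma_K^\dagger\sigma_I,\qquad |I|=|K|\in\{1,2\},
\end{equation}
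for which $N=\Theta(n^4)$. Here $\sigma_I$ is the product of the lowering operators on the orbitals in $I$. Qubit lowering operators give the qubit excitation (QE) pool used in Ref.~\cite{haravu}, and fermionic ones give the fermionic pool.

ADAPT-VQE starts from a determinant $\ket{x_0}$ with energy $\Er$. Given the current state $\ket\psi=U\ket{x_0}$, the energy $E(\theta)$ of $e^{\theta A_i}\ket\psi$ has derivative
\begin{equation}
g_i=\bra\psi G_i\ket\psi,\qquad G_i=[H,A_i],
\end{equation}
at $\theta=0$. The \emph{noiseless rule} stops if $\gm=\max_i|g_i|$ is at most a threshold $\tau$. Otherwise, it appends the operator with the largest $|g_i|$, and all parameters are reoptimized. Ties are always broken by the smallest index. Taking $\tau=\epsilon/\sqrt N$ ensures that the Euclidean criterion $\|g\|\le\epsilon$ of Ref.~\cite{haravu} holds at termination.

On $\mathcal H$ we have $\|[[H,A_i],A_i]\|\le2W$, so $E(\theta)\le E(0)+g_i\theta+W\theta^2$. The single angle $\theta=-g_i/2W$ therefore lowers the energy by at least
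\begin{equation}\label{eq:gain}
g_i^2/4W.
\end{equation}
We assume that the optimizer is deterministic and does at least this well.

Our bounds depend on the Hamiltonian and the pool through the constant
\begin{equation}\label{eq:B}
B=\max_{a,b}\ \sum_{i=1}^N\bigl|\bra aG_i\ket b\bigr|^2,
\end{equation}
where $a$ and $b$ range over unit vectors in $\mathcal H$. Although the sum has $N$ terms, it need not grow with $N$. We prove the following in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:B}
(a) For the QE and fermionic pools, $B\le2\eta^4W^2$.

(b) Let $H$ be a sum of number-conserving terms of norm at most $J$, each acting on at most $s$ fermionic modes, with each mode in at most $z$ terms. Then, for the fermionic pool, $B\le768\,(szJ\eta)^2$.
\end{lemma}

For a Hubbard model at any filling, part (b) gives $B=O(\sqrt N)$.

\section{Methods}\label{sec:methods}

\subsection{Setting and cost measure}

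As in Ref.~\cite{haravu}, the circuits used for selection are noisy and the optimizer has access to noiseless energies. The optimizer can then supply any one gradient $g_i$. For an excitation, $E(\theta)$ is a trigonometric polynomial of degree two, so the energies at $\theta=\pm\pi/4,\pm\pi/2$ suffice. We call this an \emph{exact evaluation}. In an experiment, it stands for a heavily mitigated or error-corrected estimate.

Evaluating all $N$ gradients exactly would trivially reproduce the noiseless run, while making no use of the noisy device. The relevant cost is therefore the number $Q$ of exact evaluations per iteration.

\subsection{Noise Models}

We write circuits as cycles, each consisting of a layer of single-qubit gates and a layer of CNOTs. We make the usual assumption of PT, namely that the noise does not depend on which single-qubit gates are applied~\cite{wallman}. It may otherwise be arbitrary, and may be correlated across qubits and cycles through an environment. The next lemma is known~\cite{wallman,winick}, and we recall its proof in Appendix~\ref{app:twirl}.

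\begin{lemma}\label{lem:twirl}
With an independent twirl in each cycle, the noisy circuit is a probabilistic mixture of ideal circuits with Pauli faults inserted. The probabilities do not depend on the single-qubit gates.
\end{lemma}

When the noise is independent between cycles, the probability of having no fault is the product of the process fidelities of the cycles, which can be benchmarked~\cite{barron}. It is positive for all seven channels of Ref.~\cite{haravu}, for every damping or depolarizing strength $\gamma<1$ and every over-rotation angle $|\phi|<\pi$ (Appendix~\ref{app:twirl}).

Suppose that the ansatz is prepared on two registers. Pauli faults do not entangle the registers, so their joint state has the form
\begin{equation}\label{eq:Omega}
\begin{gathered}
\Omega=\sum_{t\ge0}w_t\proj{a_t}\otimes\proj{b_t},\\
a_0=b_0=\psi,\qquad w_0=F^2,
\end{gathered}
\end{equation}
where the $w_t$ are probabilities and $F^2>0$ is any known lower bound on the probability that neither register has a fault. For independent registers, Eq.~\eqref{eq:Omega} holds whenever each noisy copy has the form
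\begin{equation}\label{eq:rho}
\rho=F\proj\psi+(1-F)\rho',
\end{equation}
with $\rho'$ an arbitrary state. Our first method assumes nothing about the noise beyond Eq.~\eqref{eq:Omega}. In particular, the noise need not be invertible.

\subsection{Selection Methods}\label{sec:selmeth}

\emph{Two-copy selection.} Let $S$ swap the two registers. For Hermitian, number-conserving operators $X$ and $Y$, define
\begin{align}
(X,Y)&=\mathrm{Re}\Tr\bigl[S\,(\Pi X\otimes\Pi Y)\,\Omega\bigr]\notag\\
&=\sum_tw_t\,\mathrm{Re}\Bigl[\overline{\bra{a_t}\Pi X\ket{b_t}}\,\bra{a_t}\Pi Y\ket{b_t}\Bigr].\label{eq:form}
\end{align}
The second line shows that this is a positive semidefinite form. We measure
\begin{equation}
m_0=(1,1),\quad m_{1,i}=(1,G_i),\quad m_{2,i}=(G_i,G_i).
\end{equation}
For independent registers and $\rho$ supported in $\mathcal H$, these are $\Tr\rho^2$, $\Tr(G_i\rho^2)$, and $\Tr(G_i\rho G_i\rho)$. From them we compute
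\begin{equation}\label{eq:cr}
\begin{gathered}
c_i=\frac{m_{1,i}}{m_0},\qquad v_i=m_{2,i}-\frac{m_{1,i}^2}{m_0},\\
r_i=\sqrt{v_i\left(\frac1{F^2}-\frac1{m_0}\right)}.
\end{gathered}
\end{equation}
The center $c_i$ is the virtual distillation estimate~\cite{huggins,koczor}, combined with symmetry verification~\cite{bonet}. The radius $r_i$ will bound its bias.

The measurement takes one layer of two-qubit gates between the registers. We treat this layer as ideal, just as the final measurement is ideal in Ref.~\cite{haravu}. We state the results without sampling noise, and show in Appendix~\ref{app:shots} that polynomially many shots suffice.

Alg.~\ref{alg:sel} turns the intervals into a selection rule. The parameter $\alpha\in(0,1]$ sets how close to the largest gradient the choice must be. Selecting from upper and lower bounds is a familiar idea in coordinate descent~\cite{stich} and best-arm identification~\cite{huang}.

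\begin{algorithm}[t]
\SetKwInOut{Input}{Input}
\Input{$\{c_i,r_i\}_{i=1}^N$, $\tau$, $\alpha$}
$u_i\leftarrow|c_i|+r_i$ for all $i$\;
$l_i\leftarrow\max\{|c_i|-r_i,\,0\}$ for all $i$\;
\While{true}{
$i\leftarrow\arg\max_ju_j$\;
\lIf{$u_i\le\tau$}{\Return converged}
\lIf{$l_i\ge\alpha u_i$}{\Return $i$}
evaluate $g_i$ exactly, and set $l_i,u_i\leftarrow|g_i|$\;
}
\caption{Two-copy operator selection}
\label{alg:sel}
\end{algorithm}

\emph{Mirror selection.} The second method uses the pool of excitations of every rank. For each determinant $x\ne x_0$ in $\mathcal H$, let $A_x$ be the qubit excitation of the form in Eq.~\eqref{eq:exc}, now of unrestricted rank, that satisfies $A_x\ket{x_0}=\ket x$. The gate $e^{\theta A_x}$ is a multiply controlled rotation conjugated by CNOTs, and takes $O(\eta)$ elementary gates~\cite{barenco}. New gates are placed next to the reference, $U\to Ue^{\theta A_x}$. For real $H$, the gradients are
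\begin{equation}\label{eq:gx}
g_x=2\bra xU^\dagger HU\ket{x_0},
\end{equation}
and Eq.~\eqref{eq:gain} still applies. This pool and ordering come from the selected projective quantum eigensolver, which samples excitations from the state $U^\dagger e^{iHt}U\ket{x_0}$~\cite{stair}. We replace the time evolution by one random Pauli string.

Write $H=h_0+\sum_ah_aP_a$ in terms of Pauli strings, and let $\Lambda=\sum_a|h_a|$. In each shot, we draw $a$ with probability $|h_a|/\Lambda$, as in Ref.~\cite{campbell}. We then run the twirled circuit $U^\dagger P_aU$ on $\ket{x_0}$ and measure every qubit. After $N_s$ independent shots, we evaluate $g_x$ exactly for each observed determinant $x\neq x_0$ in $\mathcal H$, and apply the noiseless rule to this list. If the list is empty, we stop.

This circuit contains two copies of the ansatz, so we again write $F^2$ for a lower bound on its fault-free probability. Here, state preparation and readout may be noisy as well.

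\section{Results}\label{sec:results}

\subsection{Certified Gradient Intervals}

\begin{theorem}\label{th:int}
For every state of the form in Eq.~\eqref{eq:Omega},
\begin{equation}\label{eq:valid}
|g_i-c_i|\le r_i\qquad\text{for all }i,
\end{equation}
and
\begin{equation}\label{eq:budget}
\sum_{i=1}^Nr_i^2\le4B\left(\frac1F-F\right)^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $M_i$ be the Gram matrix of $1$ and $G_i$ under the form in Eq.~\eqref{eq:form}. Each term $t$ contributes a positive semidefinite matrix. Keeping only $t=0$ gives
\begin{equation}\label{eq:gram}
M_i=\begin{pmatrix}m_0&m_{1,i}\\m_{1,i}&m_{2,i}\end{pmatrix}\succeq F^2\begin{pmatrix}1&g_i\\g_i&g_i^2\end{pmatrix}.
\end{equation}
In particular, $F^2\le m_0\le1$. We change basis to $1$ and $G_i-c_i$, which makes $M_i$ diagonal with entries $m_0$ and $v_i$. With $d=g_i-c_i$, Eq.~\eqref{eq:gram} becomes
\[
\begin{pmatrix}m_0-F^2&-F^2d\\-F^2d&v_i-F^2d^2\end{pmatrix}\succeq0 .
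\]
The determinant is $(m_0-F^2)v_i-F^2m_0d^2$. Its nonnegativity is exactly $d^2\le r_i^2$.

For the sum, note that $v_i=\min_c(G_i-c,G_i-c)$. Hence $v_i\le V_i$, where
\begin{align*}
V_i&=(G_i-g_i,\,G_i-g_i)\\
&=\sum_{t\ge1}w_t\bigl|\bra{a_t}\Pi G_i\ket{b_t}-g_i\bra{a_t}\Pi\ket{b_t}\bigr|^2 .
\end{align*}
The term $t=0$ has vanished. For fixed $t$, Eq.~\eqref{eq:B} shows that the vectors with entries $\bra{a_t}\Pi G_i\ket{b_t}$ and $g_i\bra{a_t}\Pi\ket{b_t}$ each have norm at most $\sqrt B$. Therefore
\begin{equation}\label{eq:sumV}
\sum_iV_i\le4B(1-F^2).
\end{equation}
Multiplying by $1/F^2-1/m_0\le(1-F^2)/F^2$ gives Eq.~\eqref{eq:budget}.
\end{proof}

Eq.~\eqref{eq:valid} is an analogue of Samuelson's inequality, which bounds the distance of a data point from the mean by the variance~\cite{samuelson}. It implies that noise cannot hide an operator. If noise cancels a large gradient in $c_i$, that gradient must show up in $r_i$. Eq.~\eqref{eq:budget} implies that only a few radii can be large.

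\subsection{Operator Selection and Termination}

\begin{theorem}\label{th:sel}
Assume Eq.~\eqref{eq:Omega} in each iteration, and let $g_*=\max\{\gm,\tau\}$.

(a) For $\alpha=1$, Alg.~\ref{alg:sel} makes the same decision as the noiseless rule. ADAPT-VQE therefore builds the noiseless ansatz and terminates at the same iteration. In each iteration,
\begin{equation}
Q\le N_{1/2}+\frac{64B}{g_*^2}\left(\frac1F-F\right)^2,
\end{equation}
where $N_{1/2}\le4B/g_*^2$ is the number of operators with $|g_i|>g_*/2$.

(b) For $\alpha<1$, Alg.~\ref{alg:sel} reports convergence only if $\gm\le\tau$, and any operator it returns has $|g_i|\ge\alpha g_*$. In each iteration,
\begin{equation}\label{eq:Q}
Q\le\frac{16B}{(1-\alpha)^2g_*^2}\left(\frac1F-F\right)^2 .
\end{equation}
ADAPT-VQE terminates after adding at most $4W(\Er-E_0)/(\alpha\tau)^2$ operators.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:int}, $l_j\le|g_j|\le u_j$ holds throughout. An evaluated operator has $l_i=u_i$ and is never evaluated again, so the loop ends. The current index satisfies $u_i\ge\gm$. Thus convergence is reported only if $\gm\le\tau$. An index that passes this first test has $u_i>\tau$ and $u_i\ge g_*$, so a returned index has $|g_i|\ge l_i\ge\alpha g_*$.

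(a) A returned index has $|g_i|=u_i=\gm>\tau$. Any other maximizer $j$ has $u_j\ge\gm=u_i$, so the tie rule gives $i<j$. This is the noiseless choice, and induction on the iterations shows that the two runs coincide.

An index that gets evaluated satisfies $g_*\le u_i\le|g_i|+2r_i$. Hence either $|g_i|>g_*/2$ or $r_i\ge g_*/4$. There are $N_{1/2}$ indices of the first kind, and Eq.~\eqref{eq:budget} bounds the number of the second kind. The bound on $N_{1/2}$ follows from $\sum_ig_i^2\le B$.

(b) An index that gets evaluated satisfies
\[
2r_i\ge u_i-l_i>(1-\alpha)u_i\ge(1-\alpha)g_* .
\]
Eq.~\eqref{eq:budget} then gives Eq.~\eqref{eq:Q}. By Eq.~\eqref{eq:gain}, each added operator lowers the energy by at least $(\alpha\tau)^2/4W$, which bounds their number.
\end{proof}

Theorem~\ref{th:sel} removes the failures reported in Ref.~\cite{haravu}. A freshly optimized operator has zero gradient, so it cannot be selected again in the next iteration. The stopping rule is reliable at every noise strength. With $\alpha=1$, chemical accuracy is reached whenever the noiseless algorithm reaches it.

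Noise affects only the cost. At fixed $F$, $\alpha$, and $g_*$, Lemma~\ref{lem:B}(b) gives $Q=O(\sqrt N)$ for Hubbard models with the fermionic pool. When the right side of Eq.~\eqref{eq:Q} is below one, no exact evaluation is needed.

For $\alpha<1$, the evaluations do not have to be exact. Any interval of width $(1-\alpha)\tau$ that contains $|g_i|$ prevents a second evaluation of that operator, and the proof is unchanged.

The intervals are also useful with no accurate optimizer at all. When Alg.~\ref{alg:sel} returns $i$ without evaluations, the angle $-\mathrm{sgn}(c_i)\,l_i/2W$ lowers the noiseless energy by at least $l_i^2/4W$. If we halt at the first request for an evaluation, we obtain the certificate $\gm<2r_i/(1-\alpha)$.

\subsection{Optimality}

We now ask whether another rule could do better. We treat the ansatz as a black box, since a rule that could simulate it would not need a quantum computer. A rule knows $H$, the pool, and $F$. It may perform any joint measurement on any number of copies of $\rho$ in Eq.~\eqref{eq:rho}, and each exact evaluation returns one $g_i$. We ask only that it find an operator with nonzero gradient with probability at least $2/3$.

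\begin{theorem}\label{th:low}
Fix $0<F<1$ and $J>0$. For the QE pool on $n=4\nu$ qubits, there is a two-electron Hamiltonian with $J^2\le B\le10J^2$ that has the following properties.

(a) Let $0<g\le J$, and let $\nu$ be large enough. On some instance with $\gm=g$, every rule needs
\begin{equation}\label{eq:low}
Q\ge\frac{B}{7680\,g^2}\left(\frac1F-F\right)^2-1 .
\end{equation}

(b) Let $g=J\min\{1,1/F-1\}$. There is a family of instances with $\gm=g$ on which every rule that accesses $\rho$ only through the measured gradients $\Tr(G_i\rho)$ needs $Q\ge\frac23\nu^4-1=\Omega(N)$ in the worst case. On this family, Alg.~\ref{alg:sel} with $\tau<g$ succeeds with $Q\le1$.
\end{theorem}

\begin{proof}
Divide the $2\nu$ spatial orbitals into $\nu$ lower and $\nu$ upper ones. Let $H$ be $J/2$ times the number of electrons in the upper orbitals. Let $\ket I$ denote a determinant with two electrons of opposite spin in lower orbitals, and $\ket K$ one with two such electrons in upper orbitals. There are $\nu^2$ of each, with energies $0$ and $J$, respectively. The double excitation between $I$ and $K$ shows that $B\ge J^2$. Since $W=J$, Eq.~\eqref{eq:beta} of Appendix~\ref{app:B} gives $B\le10J^2$.

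Choose $\theta\in(0,\pi/4]$ with $\sin2\theta=g/J$, and let
\[
\ket{\psi_{IK}}=\cos\theta\ket I+\sin\theta\ket K .
\]
Because $H$ is diagonal, $g_i=J\sin2\theta\,\bra KA_i\ket I$. Only the double excitation between $I$ and $K$ has a nonzero gradient, and its magnitude is $g$.

Fix a set of $p$ lower determinants and a set of $q$ upper ones. With $Z=\sqrt p\cos\theta+\sqrt q\sin\theta$, define the state
\[
\rho=\frac{\cos\theta}{Z\sqrt p}\sum_I\proj I+\frac{\sin\theta}{Z\sqrt q}\sum_K\proj K,
\]
where the sums run over these sets. For each of the $pq$ pairs, $\bra{\psi_{IK}}\rho^{-1}\ket{\psi_{IK}}=Z^2$, with the inverse taken on the support. It follows that $\rho\succeq F\proj{\psi_{IK}}$ whenever
\begin{equation}\label{eq:Z}
Z\le R,\qquad R=F^{-1/2}.
\end{equation}
The same $\rho$ then satisfies Eq.~\eqref{eq:rho} for every pair.

(a) Take $p=\max\{1,\lfloor R^2/4\rfloor\}$ and $q=\lfloor(R-1)^2J^2/2g^2\rfloor$. Then $\sqrt p\le(R+1)/2$. Since $\sin\theta\le g/\sqrt2J$, we also have $\sqrt q\sin\theta\le(R-1)/2$, so Eq.~\eqref{eq:Z} holds. Note that
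\[
1/F-F=R^2-R^{-2}\le4R(R-1).
\]
If $q=0$, then $(R-1)J/g<\sqrt2$ and $R<1+\sqrt2$, so the right side of Eq.~\eqref{eq:low} is negative. If $q\ge1$, then
\[
pq\ge\frac{R^2}8\cdot\frac{(R-1)^2J^2}{4g^2}\ge\frac{J^2}{512g^2}\left(\frac1F-F\right)^2 .
\]
Draw the pair $(I,K)$ uniformly. Copies of $\rho$ carry no information about it, and every evaluation other than the correct one returns zero. With $Q$ evaluations and a final guess, the success probability is at most $(Q+1)/pq$. Hence $Q\ge\frac23pq-1$, and $J^2\ge B/10$ gives Eq.~\eqref{eq:low}.

(b) For each of the $\nu^4$ pairs, use the state $\rho$ with $p=q=1$ supported on that pair. Eq.~\eqref{eq:Z} holds because $Z^2=1+\sin2\theta\le1/F$. Since $\rho$ commutes with $H$, every measured gradient is zero, and the same search argument gives $Q\ge\frac23\nu^4-1$. On the other hand, $m_{1,i}=m_{2,i}=0$ for every operator except the correct one. Alg.~\ref{alg:sel} therefore evaluates no other operator.
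\end{proof}

Part (a) matches Eq.~\eqref{eq:Q} in $B$, $F$, and the gradient, for both weak and strong noise. In part (b), the same state also satisfies Eq.~\eqref{eq:rho} for every smaller $F$. Noise-amplified circuits may therefore return it too, in which case ZNE of any order extrapolates zeros. Thus, within this noise class, mitigating the measured gradients cannot replace the extra information in $m_{2,i}$.

\subsection{Convergence with the Complete Pool}

With singles and doubles, small gradients do not by themselves bound the energy error, even without noise. The complete pool closes this gap. It has $D-1$ elements, so measuring or checking every gradient is out of the question. Mirror selection avoids both.

\begin{theorem}\label{th:full}
Let $H$ be real, let $0<\delta<1$, and run mirror selection with
\begin{equation}
N_s=\left\lceil\frac{4\Lambda^2}{F^2\tau^2}\ln\frac1\delta\right\rceil
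\end{equation}
shots per iteration, so that $Q\le N_s$. Let $L=4W(\Er-E_0)/\tau^2$. With probability at least $1-L\delta$, the run coincides with the noiseless run on the complete pool and terminates after adding at most $L$ operators.

If in addition $\Delta=E_1-\Er>0$, the energy after $k$ iterations of that run satisfies
\begin{equation}\label{eq:rate}
E^{(k)}-E_0\le\left(1-\frac{\Delta}{W(D-1)}\right)^k(\Er-E_0),
\end{equation}
and the final energy error is at most $(D-1)\tau^2/4\Delta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:twirl}, a shot is fault-free with probability at least $F^2$, whichever $a$ is drawn. For $x\ne x_0$ in $\mathcal H$, convexity and Eq.~\eqref{eq:gx} give
\begin{align*}
\Pr[x]&\ge F^2\sum_a\frac{|h_a|}\Lambda\bigl|\bra xU^\dagger P_aU\ket{x_0}\bigr|^2\\
&\ge F^2\Bigl|\sum_a\frac{h_a}\Lambda\bra xU^\dagger P_aU\ket{x_0}\Bigr|^2=\frac{F^2g_x^2}{4\Lambda^2}.
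\end{align*}
If $\gm\le\tau$, both rules stop. If $\gm>\tau$, the noiseless choice is missing from the list with probability at most $\exp(-N_sF^2\tau^2/4\Lambda^2)\le\delta$, and it is selected whenever it is present. By Eq.~\eqref{eq:gain}, the noiseless run has at most $L$ such iterations. A union bound proves the first claim.

The vectors $U\ket x$ form an orthonormal basis of $\mathcal H$. With $E$ the current energy, Eq.~\eqref{eq:gx} therefore gives $\sum_{x\ne x_0}g_x^2=4(\langle H^2\rangle-E^2)$. Since $(H-E_0)(H-E_1)\succeq0$ on $\mathcal H$, we have Temple's inequality~\cite{temple},
\[
\langle H^2\rangle-E^2\ge(E-E_0)(E_1-E).
\]
As $E\le\Er$, it follows that
\[
\gm^2\ge\frac{4\Delta(E-E_0)}{D-1}.
\]
Combining this with Eq.~\eqref{eq:gain} gives Eq.~\eqref{eq:rate}. Combining it with $\gm\le\tau$ gives the final error.
\end{proof}

The total cost of reaching the threshold $\tau$ is polynomial in $n$, $\Lambda$, $1/F$, and $1/\tau$. Any target energy accuracy is reached by taking $\tau$ small enough, although the worst-case bound requires $\tau^2\propto1/D$.

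The dimension drops out when the remaining error is concentrated on few determinants. Let $\varphi_x=\bra xU^\dagger\ket{\psi_0}$ for a ground state $\psi_0$. Expanding $\bra{\psi_0}(H-E)U\ket{x_0}$ in the basis $U\ket x$ gives $(E_0-E)\overline{\varphi_{x_0}}=\frac12\sum_{x\ne x_0}\overline{\varphi_x}\,g_x$. If $\varphi_{x_0}\neq0$, then at termination
\begin{equation}
E-E_0\le\frac\tau2\sum_{x\ne x_0}\frac{|\varphi_x|}{|\varphi_{x_0}|},
\end{equation}
with no assumption on $\Er$.

\section{Conclusion}\label{sec:conc}

We have shown that the operator selection step of ADAPT-VQE can be made reliable without learning or removing the noise. Two-copy selection recovers the noiseless ansatz and stopping point for any pool and any system size, and its number of exact evaluations is optimal in the black-box model. Mirror selection does the same for the pool of all excitations, where it comes with a convergence rate to the ground state.

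These results have limits. Recovering the noiseless run requires an accurate optimizer, and two-copy selection assumes an ideal measurement layer. The probability $F$ typically decays exponentially with circuit size. For a small pool under strong noise, such as the 24 operators of H$_3$ at $\gamma=0.3$, the selection remains correct, but our bounds promise no saving over checking every operator. Theorem~\ref{th:low} shows that the dependence on $F$ is unavoidable for general noise, but structured noise may allow better. When the noise can be learned, error cancellation also has a better shot scaling in $\tau$ than our two-copy measurement.

It would be useful to replace $F$ by the fault-free probability of a light cone, to include noise in the measurement layer, and to test the width of the intervals on hardware.

\appendix

\section{Pauli Twirling}\label{app:twirl}

We prove Lemma~\ref{lem:twirl}. Purify the environment, with initial state $\ket e$, and move the noise of cycle $j$ to the end of that cycle. It is then a unitary $\mathcal V_j=\sum_PP\otimes O_{j,P}$, where $P$ runs over Pauli strings. PT replaces it by $T_j\mathcal V_jT_j$ for an independent, uniformly random Pauli string $T_j$. The two factors $T_j$ are absorbed into the neighboring single-qubit layers, or into the final measurement, so the noise itself is unchanged.

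Conjugation multiplies the term $P$ by the sign $\chi(T_j,P)$ defined by $T_jPT_j=\chi(T_j,P)P$. The average of $\chi(T_j,P)\chi(T_j,P')$ is $\delta_{PP'}$. All cross terms between different fault sequences therefore vanish. After tracing out the environment, the sequence $(P_1,\dots,P_m)$ occurs with probability $\|O_{m,P_m}\cdots O_{1,P_1}\ket e\|^2$, which does not involve the single-qubit gates. This proves the lemma.

For noise that is independent between cycles, a cycle with Kraus operators $K_\mu$ is fault-free with probability $\sum_\mu|\Tr K_\mu|^2/4^n$. For $\gamma<1$, amplitude damping, phase damping, and depolarizing noise each have a Kraus operator that is diagonal with positive entries. This property is preserved by products and by conjugation with CNOTs, so the probability is positive. An over-rotation about $X$, $Z$, or both has single-qubit trace $2\cos(\phi/2)$ or $2\cos^2(\phi/2)$, which is nonzero for $|\phi|<\pi$.

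\section{Bounds on $B$}\label{app:B}

We prove Lemma~\ref{lem:B}. All operator norms are taken on $\mathcal H$. For a complex unit vector $y$, let $A_y=\sum_iy_iA_i$. By duality, $B=\max_y\|[H,A_y]\|^2$ and
\[
\beta:=\max_y\|A_y\|^2=\max_{a,b}\sum_i|\bra aA_i\ket b|^2 .
\]

(a) Let $t_{IK}=\bra a\sigma_I^\dagger\sigma_K\ket b$. For sets of size $j$, the Cauchy--Schwarz inequality gives
\[
\sum_{I,K}|t_{IK}|^2\le\sum_I\|\sigma_Ia\|^2\sum_K\|\sigma_Kb\|^2=\binom\eta j^2 .
\]
Each pool operator corresponds to one unordered pair $\{I,K\}$, and $|t_{IK}-t_{KI}|^2\le2|t_{IK}|^2+2|t_{KI}|^2$. Shifting $H$ by a constant gives $\|[H,A_y]\|\le W\|A_y\|$. Hence
\begin{equation}\label{eq:beta}
B\le W^2\beta,\qquad\beta\le2\eta^2+2\binom\eta2^2\le2\eta^4 .
\end{equation}

(b) Christiansen proved that every normalized $\eta$-fermion state satisfies~\cite[Theorem 1]{christiansen}
\[
\sum_{p,q,r,s}\bigl|\langle a_p^\dagger a_q^\dagger a_sa_r\rangle\bigr|^2\le5\eta^2,
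\]
where $a_p$ are the annihilation operators. Restricting to $p<q$ and $r<s$ divides the sum by four. The polarization identity writes the matrix $t$ as $\frac14$ times a phased sum of the corresponding matrices of the four vectors $a+i^kb$, whose squared norms add up to $8$. For doubles, the Hilbert--Schmidt norm of $t$ is therefore at most $\frac14\cdot8\cdot\frac{\sqrt5}2\eta=\sqrt5\,\eta$. Thus $\beta\le2\eta^2+10\eta^2=12\eta^2$.

It remains to bound the commutator using locality, in the spirit of Ref.~\cite{kuwahara}. Each term of $H$ overlaps fewer than $sz$ others. Greedy coloring therefore splits $H$ into at most $sz$ parts $H_c$, each a sum of terms on disjoint modes. An operator $A_i$ overlaps at most four terms of $H_c$ and commutes with the rest. Consequently,
\[
f(\vartheta)=\bra ae^{i\vartheta H_c}A_ye^{-i\vartheta H_c}\ket b
\]
is a finite sum of exponentials with frequencies in $[-8J,8J]$. Since $H_c$ preserves $\mathcal H$, we have $|f|\le\sqrt\beta$ on the real line. Bernstein's inequality for such functions states that $\sup|f'|\le8J\sup|f|$, so $\|[H_c,A_y]\|\le8J\sqrt\beta$. Summing over the parts gives $B\le64(szJ)^2\beta\le768(szJ\eta)^2$.

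\section{Finite Sampling}\label{app:shots}

Let $\Lambda_G\geq\tau$ bound the sum of the absolute Pauli coefficients of each $G_i$, and choose energy units in which $\Lambda_G=1$. With $\hat N$ the number operator,
\[
\Pi=\frac1{n+1}\sum_{j=0}^ne^{2\pi ij(\hat N-\eta)/(n+1)} .
\]
Both $\Pi$ and $\Pi G_i$ are thus combinations of products of single-qubit unitaries, with total weight at most one. For two such products $u$ and $u'$, the operator $S(u\otimes u')$ is a tensor product of two-qubit unitaries, one for each pair of corresponding qubits. We measure each factor in its eigenbasis and multiply the eigenvalues, extending the procedure of Ref.~\cite{huggins}.

Drawing $u$ and $u'$ according to their weights, with fresh twirls in each shot, gives an unbiased estimator of each moment with magnitude at most one. By Hoeffding's inequality, $O(\xi^{-2}\ln(N/\delta))$ shots per moment estimate all entries of all the $M_i$ to within $\xi\le1/4$, with probability at least $1-\delta$.

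Add $2\xi$ times the identity to the estimate of $M_i$, and call the result $M_i'$. Then $M_i\preceq M_i'\preceq M_i+4\xi\,\mathbb I$. We compute $c_i'$, $v_i'$, and $r_i'$ from $M_i'$ using Eq.~\eqref{eq:cr}. Eq.~\eqref{eq:gram} holds for $M_i'$, so $|g_i-c_i'|\le r_i'$.

Since $|g_i|\le1$, we have $v_i'\le V_i+8\xi$ and $V_i\le4$. Also, $m_0'\le1+4\xi$. Therefore
\begin{align*}
r_i'^2&\le(V_i+8\xi)\left(F^{-2}-1+4\xi\right)\\
&\le V_i\left(F^{-2}-1\right)+24\xi/F^2 .
\end{align*}
Write $\bar r_i^2=V_i(F^{-2}-1)$. By Eq.~\eqref{eq:sumV}, the $\bar r_i$ satisfy Eq.~\eqref{eq:budget}.

Let $\kappa=(1-\alpha)\tau$ for $\alpha<1$ and $\kappa=\tau/2$ for $\alpha=1$. Choosing $\xi=F^2\kappa^2/384$ gives $r_i'\le\bar r_i+\kappa/4$. In the proof of Theorem~\ref{th:sel}, each lower bound on $r_i'$ then implies half that lower bound on $\bar r_i$. The theorem thus holds with its terms in $(1/F-F)^2$ multiplied by four, except with probability $\delta$ per iteration. Restoring units, the number of shots per moment is
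\[
O\!\left(\frac{\Lambda_G^4}{F^4\kappa^4}\ln\frac N\delta\right).
\]

\end{document}
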